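\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title{On the Optimality of the Normalized Spectral Representation:\\
A Pathwise Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oesting, Schlather and Zhou showed that the normalized spectral
representation of a max-stable process solves two optimization problems
arising in simulation. We give one short proof for both problems. The
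competing representations are realized as orderings of a single Poisson
process, and every point that is counted for the normalized representation
is then counted for each of its competitors. Thus optimality holds almost
surely, and no conditional distributions of point processes are needed.
\end{abstract}

\section{Introduction}

Spatial extremes such as heavy rainfall are commonly described by max-stable
processes \citep[e.g.][]{coles93}, and many characteristics of these models
are accessible only by simulation. Following \citet{haan84}, we consider a
process on a compact Polish space $K$ of the form
\begin{equation}\label{eq:Z}
 Z(y)=\sup_{(t,f)\in\Pi}tf(y),\qquad y\in K.
\end{equation}
Here $\Pi$ is a Poisson process on $(0,\infty)\times\HH$ with intensity
$t^{-2}\,\dd t\,H(\dd f)$, the set $\HH$ consists of functions
$K\to[0,\infty)$, and $\int f(y)\,H(\dd f)=1$ for each $y$.

The algorithm of \citet{schlather02} generates the points one at a time and
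stops once an upper bound shows that the remaining ones are too small to
matter. Its cost depends on the representation. \citet{OSZ13}, henceforth
OSZ, compare the representations obtained by drawing $f$ with a density $g$
relative to $H$ and replacing it by $f/g(f)$; see \citet{OSZ18} for the
journal version. They introduce two proxies for the cost. Their main result
is that both are minimized in expectation when $g(f)$ is proportional to
$\sup_K f$, and that this density is the only minimizer of the first proxy.
It leads to the \emph{normalized spectral representation}, which appeared
earlier in the structure theory of continuous max-stable processes
\citep{haanlin01}. OSZ treat the two proxies by separate calculations of
expectations. Related formulae for expected costs were later given by
\citet{DEO16} and \citet{OS22}.

A small example shows why such calculations can be avoided. Let $K$ be a
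single point, and let $H$ give mass $1/2$ to each of the values $1/2$ and
$3/2$. With $g\equiv1$, the algorithm knows only that $tf\le 3t/2$ before it
draws $f$, so it inspects all points with $3t/2\ge Z$. With $g(f)=f$, it
inspects only the points with $tf\ge Z$. The second set lies inside the first.
We show that the same inclusion holds in general. For every $g$, a point is
inspected when an upper bound for its height $t\sup_K f$ reaches a level that
does not depend on $g$. For the normalized representation, the bound is the
height itself.

Reordering a Poisson process by a density is a known device. It underlies
A$^*$ sampling \citep{MTM14} and the Poisson functional representation
\citep{LEG18}; see in particular \citet[Lemma~9]{maddison16}. Our contribution
is to use it to compare the costs of all representations on one realization
of $Z$.

Section~\ref{sec:nsr} constructs the coupling and proves existence and
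uniqueness of the normalized representation. Section~\ref{sec:opt} states and
solves both optimization problems, which completes the proof of the main
result. Section~\ref{sec:further} contains two complements. One is the formula
of OSZ for the cost of their original stopping rule. The other concerns a side
assertion in their Corollary~4.10, which we prove for continuous spectral
functions and disprove in general. Section~\ref{sec:comp} compares the proofs,
and Section~\ref{sec:summary} concludes. Statement numbers for OSZ and for
\citet{OS22} refer to the arXiv versions.

\section{The normalized spectral representation}\label{sec:nsr}

Write $\|f\|=\sup_K f$, and let $\vee$ and $\wedge$ denote maximum and
minimum. We assume that $H$ is $\sigma$-finite and that the maps
$f\mapsto f(y)$ and $f\mapsto\|f\|$ are measurable. Put
\[
 c=\int\|f\|\,H(\dd f)\in[1,\infty],
 \qquad\text{and}\qquad g^*(f)=\|f\|/c\quad\text{if }c<\infty.
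\]
A probability density $g$ with respect to $H$ is \emph{admissible} if
$g(f)>0$ for $H$-almost every $f\ne0$. We write $gH$ for the corresponding
probability measure. Essential suprema refer to $gH$, and densities that agree
$H$-a.e.\ are identified. We use the standard mapping, marking and thinning
theorems for Poisson processes \citep[Chapter~5]{LP17}.

\begin{proposition}\label{prop:coupling}
Let $g$ be admissible. List the points of $\Pi$ with $g(f)>0$ as $(t_i,f_i)$,
$i\ge1$, in increasing order of $\Gamma_i=1/(t_ig(f_i))$. Put $\Gamma_0=0$
and $F_i=f_i/g(f_i)$. Then the gaps $E_i=\Gamma_i-\Gamma_{i-1}$ are standard
exponential, the $f_i$ have law $gH$, all these variables are independent, and
\[
 Z=\sup_{i\ge1}F_i/\Gamma_i\qquad\text{a.s.}
\]
\end{proposition}

\begin{proof}
For fixed $f$, the set $\{t:1/(tg(f))\le s\}$ has $t^{-2}\dd t$-measure
$sg(f)$. So the pairs $(1/(tg(f)),f)$ form a Poisson process with intensity
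$\dd s\,g(f)H(\dd f)$, that is, a unit rate process with independent marks of
law $gH$. Moreover $F_i/\Gamma_i=t_if_i$, and almost surely all omitted points
have $f=0$.
\end{proof}

The sequence $(\Gamma_i,F_i)$ has exactly the law that OSZ use for simulation
with density $g$. From now on it is always constructed from $\Pi$ in this way.
Hence the sequence and its partial maxima
\[
 Z^{(m)}=\max_{1\le i\le m}F_i/\Gamma_i,\qquad Z^{(0)}=0,
\]
depend on $g$, but $Z$ does not.

If $\|F_i\|\le b<\infty$ for all $i$, then every term with $i>m$ is at most
$b/\Gamma_{m+1}$. This gives the identity on which the paper rests:
\begin{equation}\label{eq:key}
 Z\vee\frac{b}{\Gamma_{m+1}}=Z^{(m)}\vee\frac{b}{\Gamma_{m+1}},
 \qquad m\ge0.
\end{equation}
The least constant $b$ that works almost surely is
$b_g=\esssup_f\|f\|/g(f)$. The next lemma is the familiar envelope bound of
rejection sampling, which OSZ state as their Theorem~3.4.

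\begin{lemma}\label{lem:envelope}
Let $L\ge0$ be measurable with $c_L=\int L\,\dd H>0$, and let $g$ be a
probability density that is positive a.e.\ on $\{L>0\}$. Then
$\esssup L/g\ge c_L$. If $c_L<\infty$, equality holds exactly for $g=L/c_L$.
\end{lemma}

\begin{proof}
If $b=\esssup L/g$ is finite, then $bg-L$ is nonnegative $H$-a.e.\ and has
integral $b-c_L$. It therefore vanishes a.e.\ if and only if $b=c_L$.
\end{proof}

A \emph{normalized spectral representation} of $Z$ is a process
$\sup_iF_i^*/\Gamma_i$ with the same law as $Z$, where the $\Gamma_i$ are unit
rate Poisson arrivals and, independently, the $F_i^*$ are i.i.d.\ nonnegative
processes whose supremum equals a constant $c'\in(0,\infty)$. As in the
uniqueness proof of OSZ, the law of a process includes the joint law of its
supremum and finitely many of its values.

\begin{proposition}\label{prop:nsr}
A normalized spectral representation exists if and only if $c<\infty$, and this
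holds if and only if $\|Z\|<\infty$ a.s. In any such representation $c'=c$,
and for $y_1,\dots,y_n\in K$ and $w_1,\dots,w_n>0$,
\[
 \PP\bigl(F_1^*(y_j)\le w_j\ \forall j\bigr)
 =\lim_{z\to\infty}\PP\bigl(cZ(y_j)/\|Z\|\le w_j\ \forall j
   \bigm| \|Z\|>z\bigr).
\]
In particular, $Z$ determines the finite-dimensional distributions of $F_1^*$.
\end{proposition}

\begin{proof}
The number of points with $t\|f\|>a$ is Poisson with mean $c/a$, so
$\PP(\|Z\|\le a)=e^{-c/a}$. This proves the second equivalence. If $c<\infty$,
Proposition~\ref{prop:coupling} with $g=g^*$ gives a normalized
representation.

Conversely, let one be given, and identify it with $Z$. Then
$\|Z\|=c'/\Gamma_1$, so $c=c'<\infty$. Multiplying \eqref{eq:key} for $m=1$ by
$\Gamma_1$ gives
\[
 (cZ/\|Z\|)\vee R=F_1^*\vee R,\qquad R=c\,\Gamma_1/\Gamma_2.
\]
So the two events in the assertion coincide when $R\le\min_jw_j$. Conditioning
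on $\{\|Z\|>z\}=\{\Gamma_1<c/z\}$ leaves the laws of $F_1^*$ and $E_2$
unchanged and forces $R\le c^2/(zE_2)$. Let $z\to\infty$.
\end{proof}

\section{The optimization problems}\label{sec:opt}

As in OSZ, we assume from now on that $\inf_KZ>0$ almost surely.

\subsection{The two modified problems}

The original stopping rule of OSZ ends the simulation at the first $m\ge1$
such that
\begin{equation}\label{eq:original}
 \Psi_g(Z^{(m)})\le\Gamma_{m+1},\qquad\text{where}\quad
 \Psi_g(h)=\esssup_f\sup_{y\in K}\frac{f(y)}{g(f)h(y)}.
\end{equation}
Their modifications replace $h(y)$ by a number $T(h)$, where $T$ is max-linear
and $T(\one)=1$. The main examples are $T(h)=\|h\|$ and $T(h)=h(y_0)$. We need
less than max-linearity. Let $T$ be any nondecreasing real functional on the
bounded nonnegative functions on $K$ such that
\begin{equation}\label{eq:T}
 T(\one)=1,\qquad T(ah)=aT(h),\qquad T(h\vee a)=T(h)\vee a
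 \qquad(a>0).
\end{equation}
Then $\inf_Kh\le T(h)\le\|h\|$. This class also contains $T=\inf_K$, which
gives Schlather's stopping rule and is not max-linear in general.

Call $(t,f)\in\Pi$ \emph{extremal} if $tf(y)=Z(y)$ for some $y\in K$. The two
proxies for the cost are
\begin{align*}
 N_g&=\min\{m\ge1:\ b_g/T(Z^{(m)})\le\Gamma_{m+1}\},\\
 \tilde N_g&=\#\{i\ge1:\ (t_i,f_i)\text{ is extremal, or }
                         \Gamma_i<b_g/T(Z)\}.
\end{align*}
Both are infinite when $b_g=\infty$. The \emph{modified problem} is to minimize
$\EE N_g$ over admissible $g$, and the \emph{refined problem} is to minimize
$\EE\tilde N_g$. In the notation of OSZ, these expectations are $Q_g^*$ and
$\tilde Q_g^*$. A problem is \emph{solvable} if it has a minimizer with finite
value.

We assume the measurability that these definitions presuppose. Thus
$T(Z^{(m)})$ is a measurable function of the first $m$ points. For the refined
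problem, the same is required of $\inf_KZ^{(m)}$, and extremality must be a
measurable property; OSZ work there under a separability condition that
ensures this (see Section~\ref{sec:further}). When $b_g<\infty$,
\eqref{eq:key} and \eqref{eq:T} give $T(Z)=\lim_mT(Z^{(m)})$, so $T(Z)$ is
measurable too.

\subsection{The solution of both problems}

The following lemma replaces a moving threshold by its final value. Its second
assertion is Wald's identity for the Poisson process, which we prove directly.

\begin{lemma}\label{lem:stop}
Let $\tau_0=\infty$, and for $m\ge1$ let $\tau_m\in[0,\infty]$ be a measurable
function of $(\Gamma_i,f_i)_{i\le m}$. Suppose that a random variable $\tau$
satisfies, almost surely,
\begin{equation}\label{eq:tau}
 \tau_m\wedge\Gamma_{m+1}=\tau\wedge\Gamma_{m+1},\qquad m\ge0.
\end{equation}
Then $N=\min\{m\ge1:\tau_m\le\Gamma_{m+1}\}$ satisfies
\[
 N=\#\{i\ge1:\Gamma_i\le\tau\}\quad\text{a.s.},
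 \qquad\text{and}\qquad \EE N=\EE\tau.
\]
\end{lemma}

\begin{proof}
The gap $E_{m+1}$ is independent of $(\tau_m,\Gamma_m)$, so
$\tau_m\ne\Gamma_{m+1}$ a.s. By \eqref{eq:tau}, the condition
$\tau_m\le\Gamma_{m+1}$ is thus a.s.\ equivalent to $\tau<\Gamma_{m+1}$. The
latter fails for $m=0$ and, once true, stays true as $m$ grows. This proves the
first assertion and shows that $\{N>m\}=\{E_{m+1}<\tau_m-\Gamma_m\}$ a.s.

A standard exponential variable $E$ satisfies $\PP(E<x)=\EE(E\wedge x)_+$ for
all $x\le\infty$. Using independence and then \eqref{eq:tau}, we get
\[
 \PP(N>m)=\EE(\Gamma_{m+1}\wedge\tau_m-\Gamma_m)_+
         =\EE(\Gamma_{m+1}\wedge\tau-\Gamma_m\wedge\tau).
\]
The sum over $m\ge0$ telescopes to $\EE\tau$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $c<\infty$. For every admissible $g$ and every $T$ as above,
\[
 N_{g^*}\le N_g\quad\text{and}\quad\tilde N_{g^*}\le\tilde N_g
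 \qquad\text{almost surely}.
\]
Moreover, $\EE N_g=b_g\,\EE[1/T(Z)]$.
\end{theorem}

\begin{proof}
Since $T(Z)\le\|Z\|<\infty$, all claims are trivial if $b_g=\infty$. Otherwise,
apply $T$ to \eqref{eq:key} with $b=b_g$ and take reciprocals. This gives
\eqref{eq:tau} for $\tau_m=b_g/T(Z^{(m)})$ and $\tau=b_g/T(Z)$. So
Lemma~\ref{lem:stop} yields the formula for $\EE N_g$. Because
$1/\Gamma_i=t_ig(f_i)$, it also yields the first of the identities
\begin{align}
 N_g&=\#\{(t,f)\in\Pi:\ t\,b_gg(f)\ge T(Z)\},\label{eq:N}\\
 \tilde N_g&=\#\{(t,f)\in\Pi:\ (t,f)\text{ is extremal, or }
                      t\,b_gg(f)>T(Z)\}.\label{eq:Ntilde}
\end{align}
The second is the definition of $\tilde N_g$. The points with $g(f)=0$ have
$f=0$ and belong to neither set, as $\inf_KZ>0$.

On the right-hand sides, $g$ enters only through the function $b_gg$. By the
definition of $b_g$,
\[
 b_gg(f)\ \ge\ \|f\|\ =\ b_{g^*}g^*(f)\qquad\text{for $H$-a.e.\ }f.
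\]
Hence each set for $g^*$ is a.s.\ contained in the corresponding set for $g$.
\end{proof}

The main result of OSZ, given in their Corollaries~3.5 and~4.10, now follows.

\begin{corollary}\label{cor:main}
Each of the two problems is solvable if and only if $c<\infty$. In that case
$g^*$, which yields the normalized spectral representation, solves both
problems for every $T$. It is the only solution of the modified problem.
\end{corollary}

\begin{proof}
If $c=\infty$, Lemma~\ref{lem:envelope} gives $b_g=\infty$ for all $g$, so
neither problem is solvable. If $c<\infty$, then $g^*$ is optimal by
Theorem~\ref{thm:main}. It remains to prove finiteness and uniqueness.

Split $\Pi$ at random into $n$ independent Poisson processes of equal
intensity. Each has the law of $\{(t/n,f):(t,f)\in\Pi\}$, and its pointwise
maximum lies below $Z$. As $T$ is monotone and homogeneous,
\[
 \PP\bigl(1/T(Z)>nx\bigr)\le\PP\bigl(1/T(Z)>x\bigr)^n,\qquad x>0.
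\]
Since $T(Z)>0$ a.s., the last probability is less than one for some $x$. Thus
$0<\EE[1/T(Z)]<\infty$. So $\EE N_g$ is a fixed positive and finite multiple of
$b_g$, whose only minimizer is $g^*$ by Lemma~\ref{lem:envelope}.

Finally, every point counted by $\tilde N_{g^*}$ satisfies $t\|f\|\ge\inf_KZ$.
By \eqref{eq:N}, the number of such points is $N_{g^*}$ for $T=\inf_K$, which we
have just shown to have finite mean.
\end{proof}

\begin{remark}
For max-linear $T$, we have $T(Z)=\sup_{(t,f)\in\Pi}tT(f)$ when $c<\infty$. So
$1/T(Z)$ is exponential with rate $\int T\,\dd H$, and we recover the value
$\EE N_g=b_g/\int T\,\dd H$ found by OSZ. It equals $b_g/c$ for $T(h)=\|h\|$
and $b_g$ for $T(h)=h(y_0)$.
\end{remark}

\section{Evaluating the original and the refined problem}\label{sec:further}

Nothing in this section is needed for the results above. In their
Assumption~4.2, OSZ give $\HH$ the cylinder $\sigma$-algebra and impose the
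following condition.
\begin{itemize}
\item[(A)] The set $\HH$ contains $\one$ and is closed under finite maxima and
multiplication by nonnegative numbers. There is a countable $K_0\subset K$ such
that, for $h_1,h_2\in\HH$, we have $h_1<h_2$ on $K$ if and only if
$\inf_{K_0}(h_2-h_1)>0$.
\end{itemize}
Under (A), infima and strict inequalities in $\HH$ are determined on $K_0$. If
$c<\infty$, only finitely many points have $t\|f\|\ge\inf_KZ$, so $Z\in\HH$
a.s. This gives the measurability required for the refined problem.

\subsection{The cost of the original stopping rule}

Lemma~\ref{lem:stop} also proves the formula in Proposition~4.8 of OSZ. We read
$0/0$ as $0$ in \eqref{eq:original}.

\begin{proposition}\label{prop:original}
Under \textup{(A)}, for every admissible $g$, the number of steps taken by the
rule \eqref{eq:original} has mean $\EE\,\Psi_g(Z)$.
\end{proposition}

\begin{proof}
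Put $u(y)=\esssup_ff(y)/g(f)$ and $\Psi'(h)=\sup_{K_0}u/h$. Then $u\ge1$ by
Lemma~\ref{lem:envelope}, and clearly $\Psi'\le\Psi_g$. On $\HH$ the two
functionals agree. Indeed, if $\Psi'(h)=a<\infty$, then on $K_0$ we have
$h\ge1/a$ and, for almost every $f$, also $f/g(f)\le ah$. By (A), such an $f$
satisfies $f/g(f)<a'h$ on $K$ for all $a'>a$. Hence $\Psi_g(h)\le a$.

For $y\in K_0$, the argument for \eqref{eq:key} with $b=u(y)$ gives
\[
 \frac{u(y)}{Z^{(m)}(y)}\wedge\Gamma_{m+1}
 =\frac{u(y)}{Z(y)}\wedge\Gamma_{m+1}\qquad\text{a.s.}
\]
This is trivially true if $u(y)=\infty$. Taking suprema over $K_0$, we obtain
\eqref{eq:tau} for $\tau_m=\Psi_g(Z^{(m)})$ and $\tau=\Psi'(Z)$. So the mean
number of steps is $\EE\tau$.

Finally, $\tau\le\Psi_g(Z)$. If $\tau<\infty$, then \eqref{eq:tau} gives
$\tau=\tau_m\ge\Psi_g(Z)$ for large $m$. Thus $\tau=\Psi_g(Z)$.
\end{proof}

\subsection{The set of solutions of the refined problem}

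Corollary~4.10 of OSZ also states that the refined problem has the same set of
minimizers for $T(h)=\|h\|$ as for $T(h)=h(y_0)$. For continuous spectral
functions, more is true.

\begin{proposition}\label{prop:continuous}
Let $\HH\subset C(K)$ carry the Borel $\sigma$-algebra of the uniform norm, and
let $c<\infty$. Then, for every $T$, the only solution of the refined problem
is $g^*$.
\end{proposition}

\begin{proof}
Let $g\ne g^*$ with $b_g<\infty$. Then $b_g>c$, so
$A=\{f:b_gg(f)>\|f\|\}$ has positive measure. We use the Mecke equation
\citep[Theorem~4.1]{LP17}: a Poisson process $\Pi$ with intensity $\lambda$
satisfies
$\EE\sum_{x\in\Pi}\varphi(x,\Pi\setminus\{x\})
=\int\EE\varphi(x,\Pi)\,\lambda(\dd x)$ for measurable $\varphi\ge0$.
A point is non-extremal exactly when it lies strictly below the maximum of the
other points, and that maximum is then $Z$. So \eqref{eq:Ntilde} gives
\[
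 \EE(\tilde N_g-\tilde N_{g^*})
 =\int_A\int_0^\infty
   \PP\bigl(tf<Z,\ t\|f\|\le T(Z)<t\,b_gg(f)\bigr)\,t^{-2}\dd t\,H(\dd f).
\]
As $C(K)$ is separable, it suffices to show that the inner integral is positive
for each $f\in A$ in the support of $H$. This is clear for $f=0$. Otherwise put
$e=f/\|f\|$, and choose $\eta\in(0,1)$ with
$\kappa:=(1+\eta)^2<b_gg(f)/\|f\|$.

Choose $0<\delta<r$ with $\PP(\delta\le Z\le r\text{ on }K)>0$. Then, with
positive probability, the points of height at most $r$ have pointwise maximum
at least $\delta$. The points of height above $r$ are independent of these and
have finite total intensity $c/r$. Since $f$ is in the support of $H$, with
positive probability there is exactly one of them, say $(t',f')$, and it
satisfies $|t'f'-2re|<\eta\delta$ on $K$. When both events occur,
\[
 \|Z\|\le2r(1+\eta),\qquad 2re\le t'f'+\eta\delta\le(1+\eta)Z,
\]
and so $\|Z\|e\le\kappa Z$. Since $T(Z)\le\|Z\|$, every $t$ in the nonempty
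interval
\[
 T(Z)/(b_gg(f))<t<T(Z)/(\kappa\|f\|)
\]
then satisfies all the inequalities inside the probability. By Fubini's
theorem, the inner integral is positive.
\end{proof}

Without continuity, the two sets of minimizers may differ.

\begin{example}
Let $K=\{0,1,\frac12,\frac13,\dots\}$, and let $\HH$ be the set of nonnegative
functions on $K$ with finite range. Then (A) holds with $K_0=K$. As a Borel
subset of $[0,\infty)^K$, the set $\HH$ has a Polish topology with the same
Borel sets \citep[Theorem~13.1]{kechris95}, so it meets the requirements of
OSZ. Under $H$, let the values $f(y)$ be independent and uniform on
$\{\frac23,\frac43\}$. Then $c=\frac43$ and $g^*\equiv1$.

Order the points so that $t_1>t_2>\cdots$. We have
$\inf_KZ\ge\frac23t_1$ and $\|Z\|=\frac43t_1$. Almost surely, for each $i$ there
is a site where $f_i=\frac43$ and $f_j=\frac23$ for all $j<i$. Hence
$(t_i,f_i)$ is extremal if and only if $t_i\ge t_1/2$.

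Let $g(f)=\frac34$ if $f(1)=\frac23$, and $g(f)=\frac54$ otherwise. Then $b_gg$
takes the values $\frac43$ and $\frac{20}9$. For $T(h)=\|h\|$, the inequality
$t\,b_gg(f)>T(Z)$ forces $t>\frac35t_1$. So $\tilde N_g$ counts only extremal
points, and $g$ is a minimizer.

For $T(h)=h(0)$, consider the event that $f_1(0)=\frac23$, $g(f_2)=\frac54$ and
$\frac3{10}t_1<t_2<\frac12t_1$. It has positive probability. On it, the second
point is not extremal and
\[
 t_2\|f_2\|<Z(0)=\tfrac23t_1<t_2\,b_gg(f_2).
\]
Thus $\tilde N_g>\tilde N_{g^*}$ with positive probability, and $g$ is not a
minimizer.
\end{example}

\section{Comparison to earlier proofs}\label{sec:comp}

For the modified problem, OSZ use max-linearity and uniform order statistics to
compute the distribution of $N_g$ (their Proposition~3.2). For the refined
problem, they construct the processes of extremal and subextremal points. They
then invoke the conditional Poisson law of the subextremal points, adapted from
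\citet[Lemma~3.2]{DEM12}, and evaluate the two resulting expectations (their
Proposition~4.5, Lemmas~4.6 and~4.7, and Proposition~4.8). In
Theorem~\ref{thm:main}, all of this is replaced by the inequality
$b_gg(f)\ge\|f\|$. Optimality for the refined problem does not even need
Lemma~\ref{lem:stop}, because the extremal points are the same for all $g$.
This comparison concerns the preprint; we have not compared the proofs in the
journal version line by line.

Two of our intermediate results are known for sample-continuous $Z$. For
$T=\inf_K$, the formula for $\EE N_g$ is Proposition~1(b) of \citet{OS22}.
Together with Lemma~\ref{lem:envelope}, it gives optimality in the mean for that
stopping rule, but it does not address the refined problem. Finiteness of
$\EE[1/\inf_KZ]$ is part of Theorem~2.2 of \citet{DEM12}, where it is proved by
a covering argument; Remark~3.1 of OSZ gives a similar sufficient condition.
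The splitting argument in Corollary~\ref{cor:main} needs only that
$\inf_KZ>0$ a.s.

\section{Summary and Discussion}\label{sec:summary}

On a common Poisson process, a change of density alters only the order in which
the points are found and the bound available for their heights. The normalized
spectral representation uses the exact heights, and so it minimizes both cost
proxies realization by realization. It therefore minimizes every nondecreasing
function of either cost, and the same holds for Schlather's stopping rule.

The argument relies on the reduction of $Z$ to a single level $T(Z)$. The
original rule \eqref{eq:original} compares $Z$ with a bound that varies over
$K$, and the sets of inspected points need not be nested. We make no claim
about the minimizer for that rule, which OSZ also leave open.

\end{document}
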